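\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pinf}{\partial_\infty}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ir}{int}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Asymptotic $H$-Plateau problem]{A sharp curvature condition for the asymptotic Plateau problem with prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

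\begin{abstract}
Let $N$ be a Cartan-Hadamard manifold with $-b(r)^2\le K_N\le-\alpha^2$, where $b$ is nondecreasing. We prove that $N$ satisfies the strict convexity condition, and that the asymptotic Plateau problem for hypersurfaces of prescribed mean curvature is solvable, if $\int^\infty e^{-\alpha t}\log b(t)\,dt<\infty$. Whenever the integral diverges we construct a counterexample in each dimension $n\ge3$. We also enlarge the admissible range of the mean curvature. Under a stronger growth condition, which allows the curvature to tend to zero, the range extends up to the Cheeger constant at infinity, and this bound is optimal for minimizers. Finally, we obtain two disjoint solutions of constant mean curvature in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns hypersurfaces with prescribed mean curvature and prescribed boundary at infinity in a Cartan-Hadamard manifold $N$, that is, a complete simply connected Riemannian manifold of dimension $n\ge2$ with sectional curvatures $K_N\le0$. We add to $N$ its sphere at infinity $\pinf N$, use the cone topology \cite{EO}, and write $\pinf X$ for the set of limit points at infinity of $X\subset N$. We fix $o\in N$ and put $r=d(o,\cdot)$. The volume of $B(o,t)$ is denoted by $V(t)$ and the area of $\partial B(o,t)$ by $S(t)$.

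By \emph{boundary data} we mean a partition $\pinf N=U\cup L\cup U'$ in which $U,U'$ are open and have the common relative boundary $L=\bd U=\bd U'$. Let $H\colon N\to\R$ be continuous. A \emph{solution of the asymptotic $H$-Plateau problem} is an open set $Q$ of locally finite perimeter whose boundary $M$ has generalized mean curvature $H$ towards $N\setminus Q$, with
\[
\pinf M=L,\qquad \pinf Q=U\cup L.
\]
It is a \emph{minimizing} solution if it minimizes the sum of the perimeter and $\int_QH$ under compactly supported changes; see Section~\ref{gmc}.

For $H=0$ the problem was solved by Anderson \cite{AndInv} in $\Hy^n$, by Bangert and Lang \cite{BL} under pinched negative curvature, and by Lang \cite{Lang} in Gromov hyperbolic Cartan-Hadamard manifolds of bounded geometry. Wood \cite{Wood} has recently treated conformally compact manifolds. Constant $H$ in $\Hy^n$ was studied by Tonegawa \cite{Tone} and by Alencar and Rosenberg \cite{AR}.

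Our starting point is the theorem of Casteras, Holopainen and Ripoll \cite[Theorem 1.1]{CHR}. It gives a solution when $K_N\le-\alpha^2<0$, $\sup|H|<(n-1)\alpha$, and $N$ satisfies the \emph{strict convexity (SC) condition} of Ripoll and Telichevesky \cite{RT}. This condition asks that for each open $W\subset\pinf N$ and each $\xi\in W$ there be a $C^2$ open set $\Omega\subset N$ with convex complement and $\xi\in\ir\pinf\Omega\subset W$. As in the proofs in those papers, $\Omega$ is understood to be a neighborhood of $\xi$, so that $\xi\notin\pinf(N\setminus\Omega)$.

Building on work of Anderson \cite{AndJDG} and Borb\'ely \cite{Bor1}, Ripoll and Telichevesky verified the SC condition when
\begin{equation}\label{old}
-e^{2\alpha r}r^{-2-2\eps}\le K_N\le-\alpha^2
\end{equation}
outside a compact set. For the upper bound $-\alpha^2$, the lower bounds allowed in \cite{CHR3}, and by Hsu \cite{Hsu} and Ji \cite{Ji} for the asymptotic Dirichlet problem, are also exponential. On the other hand, Ancona \cite{Anc} and Borb\'ely \cite{Bor2} found manifolds with $K_N\le-1$ in which convexity at infinity fails; see also \cite{HR}. The curvature in Borb\'ely's example tends to $-\infty$ faster than $-\exp(\frac12e^{2r})$; see the introduction of \cite{CHR3}.

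Our first two theorems close this gap. Let
\[
\mu(N)=\inf\{\Delta d(y,\cdot)(x)\colon x,y\in N,\ x\ne y\}
\]
be the infimum of the mean curvatures of all geodesic spheres. If $K_N\le-\alpha^2$, then $\mu(N)\ge(n-1)\alpha$, so the following statement contains \cite[Theorem 1.1]{CHR}.

\begin{theorem}\label{main1}
Let $N$ be a Cartan-Hadamard manifold with $K_N\le-\alpha^2$, $\alpha>0$. Suppose that $N$ satisfies the SC condition, or that
\begin{equation}\label{loglog}
\int^\infty e^{-\alpha t}\log\log V(t)\,dt<\infty .
\end{equation}
If $H$ is continuous and $\limsup_{r\to\infty}|H|<\mu(N)$, then the asymptotic $H$-Plateau problem has a minimizing solution for all boundary data. Moreover, \eqref{loglog} implies the SC condition.
\end{theorem}

Let $b\colon[0,\infty)\to[\alpha,\infty)$ be continuous and nondecreasing. If $\operatorname{Ric}\ge-(n-1)b(r)^2$, volume comparison gives $\log V(t)\le Ctb(t)$ for large $t$. Hence \eqref{loglog} holds provided that
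\begin{equation}\label{logb}
\int^\infty e^{-\alpha t}\log b(t)\,dt<\infty .
\end{equation}
This condition cannot be weakened.

\begin{theorem}\label{main2}
Let $n\ge3$, and suppose that the integral in \eqref{logb} diverges. Then there are a Cartan-Hadamard $n$-manifold $N$ with $-b(r)^2\le K_N\le-\alpha^2$ and a point $\xi_0\in\pinf N$ with the following property. If $M\neq\emptyset$ has generalized mean curvature $H$ and $\sup|H|<(n-1)\alpha$, then $\xi_0\in\pinf M$. In particular, for such $H$ there is no solution, minimizing or not, whenever $L\ne\emptyset$ and $\xi_0\notin L$.
\end{theorem}

Thus the SC condition cannot simply be omitted from \cite[Theorem 1.1]{CHR}, even for $H=0$. The lower curvature bound $-\exp(e^{\alpha r}/r^{1+\eps})$ at infinity guarantees solvability if $\eps>0$, and does not if $\eps=0$.

The last assertion of Theorem~\ref{main1} also makes other consequences of the SC condition available under \eqref{loglog}. These include the solvability of the asymptotic Dirichlet problem for the Laplace and minimal graph equations \cite{RT}, and of the asymptotic Plateau problem modulo $2$ in higher codimension \cite[Theorem 1.5]{CHR3}.

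In \cite{CHR} it is suggested that the curvature should be allowed to tend to zero. The next theorem allows this, and also identifies the optimal range of $H$. Write $P(E)$ for the perimeter and $|E|$ for the volume of a set $E$. The \emph{Cheeger constant at infinity} is
\[
h_\infty(N)=\lim_{R\to\infty}\inf\{P(E)/|E|\colon E\subset N\setminus B(o,R)\text{ bounded},\ |E|>0\}.
\]
The divergence theorem gives $h_\infty(N)\ge\mu(N)$.

\begin{theorem}\label{main3}
Let $N$ be a Cartan-Hadamard manifold with $K_N\le-a(r)^2$, where $a$ is continuous. Let $f''=a^2f$, $f(0)=0$, $f'(0)=1$, and suppose that
\begin{equation}\label{onelog}
\int^\infty\frac{S'(t)}{S(t)f'(t)}\,dt<\infty .
\end{equation}
Let $H$ be continuous and assume that, for some $0\le\kappa<1$ and $R_0>0$,
\begin{equation}\label{kappa}
\Bigl|\int_EH\Bigr|\le\kappa P(E)\quad\text{for all bounded }E\subset N\setminus B(o,R_0)\text{ of finite perimeter}.
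\end{equation}
Then there is a minimizing solution for all boundary data. In particular, this holds if $\limsup_{r\to\infty}|H|<h_\infty(N)$. If $H$ is a constant with $|H|>h_\infty(N)$, there are boundary data with no minimizing solution.
\end{theorem}

For $a\equiv\alpha$, condition \eqref{onelog} is equivalent to $\int^\infty e^{-\alpha t}\log V(t)\,dt<\infty$, which follows from \eqref{old}. It also holds if $K_N\le-\phi(\phi-1)/r^2$ at infinity, with $\phi>1$, and $\log V(t)=O(t^{\phi-1-\eps})$. Condition \eqref{kappa} holds whenever $|H|\le\kappa(n-1)f'(r)/f(r)$ outside a compact set.

The range of $H$ is larger than in \cite{CHR} even for symmetric spaces. In the complex hyperbolic space of real dimension $n\ge4$ with $-4\le K_N\le-1$, we have $\mu(N)=h_\infty(N)=n$, whereas \cite{CHR} requires $\sup|H|<n-1$.

Our last result was proved in \cite[Theorem 1.2]{CHR} for $n\le7$, under the hypotheses of that paper, where it was expected to hold for all $n$.

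\begin{theorem}\label{main4}
Let $N$ and the constant $H>0$ satisfy the hypotheses for existence in Theorem~\ref{main1} or Theorem~\ref{main3}. For all boundary data there are disjoint open sets $Q_1,Q_2$ whose boundaries $M_1,M_2$ have generalized mean curvature $H$ and satisfy $\pinf M_1=\pinf M_2=L$ and $M_1\cap M_2=\emptyset$.
\end{theorem}

Example~\ref{ex} shows that $\mu(N)$ cannot be replaced by $h_\infty(N)$ in Theorem~\ref{main1}. We do not claim that \eqref{onelog} is the weakest growth condition giving the range $h_\infty(N)$, and we do not treat the endpoint $|H|=h_\infty(N)$.

Section~\ref{gmc} contains the variational tools. In Section~\ref{sc} we deduce the SC condition from \eqref{loglog}. In Section~\ref{app} we prove two trapping lemmas and Theorems~\ref{main1}, \ref{main3} and \ref{main4}. The counterexamples are constructed in Section~\ref{non}.

\section{Prescribed (generalized) mean curvature}\label{gmc}
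For a set $Q$ of locally finite perimeter and a bounded open set $A$, let
\[
\cF(Q;A)=P(Q;A)+\int_{Q\cap A}H .
\]
We call $Q$ \emph{$H$-minimizing} in an open set $O$ if $\cF(Q;A)\le\cF(Q';A)$ whenever $Q\triangle Q'\Subset A\Subset O$. Let $\partial^*Q$ be the reduced boundary, $\nu$ its outer normal, and $Q^{(1)}$ the set of density points of $Q$. We say that $M=\overline{\partial^*Q}$ has \emph{generalized mean curvature $H$ towards $N\setminus Q$} if
\begin{equation}\label{first}
\int_{\partial^*Q}\bigl(\diver_MX+H\langle X,\nu\rangle\bigr)\,d\cH^{n-1}=0
\end{equation}
for all compactly supported $C^1$ vector fields $X$.

We use three standard facts. For the first two see \cite{massari}, \cite[Chapters 17, 21, 26, 28]{maggi} and, in the Riemannian setting, \cite{morgan}. For the third see \cite{HS}.
\begin{enumerate}
\item If $Q_i$ is $H$-minimizing in $B(o,i)$, a subsequence converges locally in measure to a set that is $H$-minimizing in $N$.
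\item An $H$-minimizing set satisfies \eqref{first}. Up to a null set it equals the largest open set that it contains almost everywhere, and we always choose this representative. Then $\partial Q=\overline{\partial^*Q}$ is a $C^1$ hypersurface, smooth if $H$ is smooth, outside a closed set of Hausdorff dimension at most $n-8$, which is empty if $n\le7$.
\item Bounded subsets of a Cartan-Hadamard manifold satisfy
\begin{equation}\label{iso}
|E|^{(n-1)/n}\le c_nP(E).
\end{equation}
\end{enumerate}

\begin{lemma}\label{cut}
Let $A$ be an open set with locally Lipschitz boundary such that $E=Q\cap A$ is bounded and $\cH^{n-1}(\partial^*Q\cap\partial A)=0$. Suppose that removing $E$ from $Q$ does not decrease $\cF$.
\begin{enumerate}
\item[(a)] If $|\int_EH|\le\kappa P(E)$ with $\kappa<1$, then $P(E)\le\frac2{1-\kappa}\cH^{n-1}(Q^{(1)}\cap\partial A)$.
\item[(b)] If $Z$ is a locally Lipschitz vector field on $\overline A$ with $|Z|\le1$ that equals the inner unit normal on $\partial A$, then $\int_E(\diver Z+H)\le0$.
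\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=\cH^{n-1}(Q^{(1)}\cap\partial A)$. Then $P(E)=P(Q;A)+\sigma$, and the hypothesis says that $P(Q;A)+\int_EH\le\sigma$. Hence $P(E)\le2\sigma-\int_EH$, which gives (a). The divergence theorem gives $\int_E\diver Z\le P(Q;A)-\sigma\le-\int_EH$, which is (b).
\end{proof}

The following maximum principle is a case of a theorem of White \cite[Theorem 5]{White}. We include its short proof.

\begin{lemma}\label{max}
Let $u$ be smooth near $p\in M=\overline{\partial^*Q}$, with $\nabla u(p)\ne0$, and suppose that $u|_M$ has a local maximum at $p$. Assume that
\[
\int_{\partial^*Q}\diver_MX\le H_0\int_{\partial^*Q}|X|
\]
for all $C^1$ fields $X$ supported near $p$ with $\langle X,\nabla u\rangle\ge0$. Then $\diver(\nabla u/|\nabla u|)\le H_0$ at $p$.
\end{lemma}

\begin{proof}
Put $v=u-u(p)-d(p,\cdot)^4$ and $Z=\nabla v/|\nabla v|$. If the conclusion fails, then $\diver Z\ge H_0+\eps$ and $\langle Z,\nabla u\rangle>0$ in a small ball about $p$, for some $\eps>0$. Let $\tau$ be the length of the part of $Z$ tangent to $\partial^*Q$. Since $\nabla_\nu Z\perp Z$, we have
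\[
\diver_MZ=\diver Z-\langle\nabla_\nu Z,\nu\rangle\ge H_0+\eps-C\tau .
\]
Let $\chi=((v+\delta)^+)^2$. On $M$, within the ball, $v\le0$, and $\chi$ vanishes where $d(p,\cdot)^4\ge\delta$. For small $\delta$ we can therefore cut off $X=\chi Z$ without changing it near $M$ in the ball. On $\partial^*Q$ we obtain
\[
\diver_MX\ge\chi\,(H_0+\eps-C\tau+c\tau^2/\delta)\ge(H_0+\eps/2)|X|
\]
if $\delta$ is small, because $c,C>0$ do not depend on $\delta$. Since $\chi(p)>0$, this contradicts the assumption.
\end{proof}

\section{Strict convexity condition}\label{sc}
In this section we rescale so that $K_N\le-1$. We identify $\pinf N$ with the unit sphere of $T_oN$, with its angular metric. For $A\subset\pinf N$, let $\cone A$ be the union of the rays from $o$ to $A$, and let $\cone_sA=\cone A\cap\overline B(o,s)$. Closed convex hulls are denoted by $\conv$. By triangle comparison, if $x$ and $y$ subtend the angle $\theta$ at $o$, then
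\begin{equation}\label{hinge}
(1-\cos\theta)\sinh r(x)\sinh r(y)\le\cosh d(x,y).
\end{equation}

As in Anderson's construction \cite{AndJDG}, we pass through concentric spheres and add up angular errors. The difference is that the error at radius $s$ is controlled by the volume of a much smaller ball. For this we use a smoothed minimum of distance functions, which is convex far away because their gradients are nearly equal there. An iterated logarithm also occurs in Bowditch's estimates for hulls of finite sets in pinched curvature \cite{Bow}.

\begin{lemma}\label{soft}
Let $Y\subset\overline B(o,t)$ be finite and nonempty, let $\lambda\ge1$, and put
\[
F=\Bigl(\sum_{y\in Y}\bigl(\cosh d(y,\cdot)\bigr)^{-\lambda}\Bigr)^{-1/\lambda}.
\]
Then $\Hess F\ge0$ wherever $r\ge t+\frac12\log(32\lambda)$.
\end{lemma}

\begin{proof}
Let primes denote derivatives along a unit speed geodesic. Put $d_y=d(y,\cdot)$, $c_y=\cosh d_y$, $a_y=c_y'/c_y$ and $w_y=(F/c_y)^\lambda$. Then $\sum w_y=1$, and $c_y''\ge c_y$ by Hessian comparison. We have $F'/F=\bar a:=\sum w_ya_y$ and $w_y'=\lambda w_y(\bar a-a_y)$. Consequently
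\[
\frac{F''}F=\sum w_y\frac{c_y''}{c_y}-(\lambda+1)\sum w_y(a_y-\bar a)^2\ge1-2\lambda\sum w_y(a_y-r')^2 .
\]
Here we used that the mean minimizes the mean square deviation.

At a point with $r>t$, the angle between $\nabla d_y$ and $\nabla r$ is at most the comparison angle in $\Hy^2$. The latter is acute and its sine is at most $\sinh t/\sinh r\le e^{t-r}$. Also $1-\tanh d_y\le2e^{t-r}$. Since $a_y=d_y'\tanh d_y$, we get $|a_y-r'|\le4e^{t-r}$. Hence $F''/F\ge1-32\lambda e^{2(t-r)}$.
\end{proof}

Let $\omega_n$ be the volume of the Euclidean unit ball, and put
\[
\lambda(t)=1+\log\bigl(V(t+1)/\omega_n\bigr),\qquad\varrho(t)=3t+\tfrac12\log\bigl(32\lambda(t)\bigr).
\]

\begin{lemma}\label{step}
Let $\emptyset\ne A\subset\pinf N$, $t\ge1$ and $s\ge\varrho(t)$. If $x\in\conv(\cone_sA)$ and $r(x)=s-1$, then the direction of $x$ is within angle $c_0e^{-t}$ of $A$, where $c_0$ is an absolute constant.
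\end{lemma}

\begin{proof}
Let $Y$ be a maximal $2$-separated subset of $\cone A\cap\partial B(o,t)$. The unit balls about its points are disjoint and have volume at least $\omega_n$, so $\#Y\le e^{\lambda(t)}$. The function $F$ of Lemma~\ref{soft}, with $\lambda=\lambda(t)$, therefore satisfies
\[
e^{-1}\cosh\dist(\cdot,Y)\le F\le\cosh\dist(\cdot,Y).
\]
The closed set $D=\{F\le\cosh(s-t+2)\}$ contains both $\overline B(o,s-2t)$ and $\cone_sA$. Since $s-2t\ge t+\frac12\log(32\lambda)$, we have $\Hess F\ge0$ outside $D$. Thus a geodesic cannot leave $D$ and return, and $D$ is convex.

It follows that $x\in D$, and so $\cosh d(x,y)\le e^{s-t+3}$ for some $y\in Y$. As $\sinh(s-1)\sinh t\ge e^{s+t-1}/9$, inequality \eqref{hinge} gives $1-\cos\theta\le9e^{4-2t}$ for the angle $\theta$ between $x$ and $y$.
\end{proof}

\begin{theorem}\label{hull}
Suppose that $K_N\le-1$ and that \eqref{loglog} holds with $\alpha=1$. Then $\pinf\conv(\cone A)=A$ for every nonempty closed $A\subset\pinf N$, and $N$ satisfies the SC condition.
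\end{theorem}

\begin{proof}
For an integer $s\ge\varrho(1)$, let $t(s)$ be the largest integer $t$ with $\varrho(t)\le s$. Each value $t$ is taken at most $\varrho(t+1)$ times. Hence, by \eqref{loglog},
\[
\sum_se^{-t(s)}\le\sum_te^{-t}\varrho(t+1)<\infty ,
\]
and $\delta(s)=c_0\sum_{k>s}e^{-t(k)}$ tends to zero.

Fix a large integer $R$ and put $C_R=\conv(\cone_RA)$. Let $A_R=A$ and, for $\varrho(1)\le s\le R$, let $A_{s-1}$ be the closed $c_0e^{-t(s)}$-neighborhood of $A_s$. We show by downward induction that
\[
C_R\cap\overline B(o,s)\subset D_s:=\conv(\cone_sA_s).
\]
This is trivial for $s=R$. If it holds for $s$, Lemma~\ref{step} gives
\begin{equation}\label{slice}
C_R\cap\partial B(o,s-1)\subset\cone_{s-1}A_{s-1}\subset D_{s-1}.
\end{equation}
The closed set $C'=C_R\cap(D_{s-1}\cup\{r\ge s-1\})$ contains $\cone_RA$. It is also convex. Indeed, a segment with endpoints in $C'$ lies in $C_R$, and its intersection with $\overline B(o,s-1)$, if nonempty, is a segment with endpoints in $D_{s-1}$ by \eqref{slice}. Thus $C'=C_R$, and the induction is complete.

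Since $C_R$ is star-shaped about $o$, \eqref{slice} shows that every point of $C_R$ with $r>s$ has direction within $\delta(s)$ of $A$. This bound is independent of $R$. The set $C=\conv(\cone A)$ is the closure of the increasing union of the $C_R$, so $\pinf C=A$.

It remains to smooth $C$. Call a continuous function strictly convex if its distributional second derivatives along unit speed geodesics have locally uniform positive lower bounds. By a theorem of Greene and Wu \cite{GW}, such a function on any Riemannian manifold is a uniform limit of smooth strictly convex functions.

Approximate $\dist(\cdot,C)+j^{-2}\cosh r$ in this way within $j^{-2}$, and take the sublevel set at height $1/j$. For large $j$ this gives smooth convex sets $C^j$ with $\dist(\cdot,C^j)\to\dist(\cdot,C)$ locally uniformly. By Hessian comparison, $\varphi_j=\sinh\dist(\cdot,C^j)$ satisfies $\varphi_j''\ge\varphi_j$ along unit speed geodesics outside $C^j$. Passing to the limit, we see that $\varphi=\sinh\dist(\cdot,C)$ is strictly convex on $N\setminus C$.

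Choose a smooth strictly convex $\psi$ on $N\setminus C$ with $|\psi-\varphi|<1$. Then $\max(\psi,3/2)$, extended by $3/2$ on $C$, is convex on $N$. Its sublevel set $\widetilde C$ at height $2$ is smooth and convex, contains $C$, and lies within bounded distance of $C$. Given $\xi\in W$, let $A$ be the complement of a small open cap about $\xi$ whose closure lies in $W$. Then $\Omega=N\setminus\widetilde C$ is as required in the SC condition.
\end{proof}

\section{Asymptotic $H$-Plateau problem}\label{app}
Fix boundary data. Choose finite unions of open caps $U_i\subset U$ that increase to $U$, and put $T_i=\cone U_i$. By the direct method there is a set $Q_i$ minimizing $\cF(\cdot\,;B(o,i+1))$ among all sets that agree with $T_i$ outside $B(o,i)$. After passing to a subsequence, $Q_i$ converges locally in measure to an $H$-minimizing set $Q$.

The next two lemmas use only that the $T_i$ are cones and that
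\begin{equation}\label{away}
\xi\text{ has an open neighborhood }W\subsetneq\pinf N\text{ with }|T_i\cap\cone W|=0\text{ for large }i.
\end{equation}
For such $i$, the set $Q_i\cap\cone W$ is bounded, and removing any part of it from $Q_i$ gives a competitor. Thus Lemma~\ref{cut} can be applied to $Q_i$ with $A\subset\cone W$.

The first lemma uses the barriers of \cite{CHR}, with a better estimate for their mean curvature.

\begin{lemma}\label{trap1}
Suppose that $K_N\le-1$, that the SC condition holds, and that $\limsup_{r\to\infty}|H|<\mu(N)$. Then \eqref{away} implies $\xi\notin\pinf Q$.
\end{lemma}

\begin{proof}
Let $C=N\setminus\Omega$ be given by the SC condition. Then $\xi\notin\pinf C$ and $\pinf N\setminus W\subset\pinf C$. The function $\rho=\dist(\cdot,C)$ is $C^2$ outside $C$, and $\Hess\rho\ge\tanh\rho$ on $(\nabla\rho)^\perp$. We claim that
\begin{equation}\label{lap}
\Delta\rho\ge\mu(N)-\frac{3(n-1)}{\cosh^2\rho}\qquad\text{where }\rho\ge1 .
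\end{equation}
Let $\gamma\colon[0,\ell]\to N$ be the shortest geodesic from $C$ to $x$, with $\ell\ge1$, and let $y=\gamma(0)$. For a unit vector $v\perp\gamma'(\ell)$, let $J$ be the Jacobi field with $J(\ell)=v$ and $J'=\nabla_J\nabla\rho$. The Hessian bound gives $|J(t)|\le\cosh t/\cosh\ell$. With $\chi(t)=\min(t,1)$ and $I$ the index form, the index lemma yields
\[
\Hess d(y,\cdot)(v,v)\le I(\chi J,\chi J)=\langle J',J\rangle(\ell)+\int_0^\ell(\chi')^2|J|^2\le\Hess\rho(v,v)+\frac3{\cosh^2\ell}.
\]
Taking the trace proves \eqref{lap}.

On a ray from $o$ to $\pinf C$, the function $\rho$ is convex and bounded, hence at most $\rho(o)$. For large $s$, the set $A=\{\rho>s\}$ therefore lies in $\cone W\setminus B(o,s-\rho(o))$, and $\Delta\rho>|H|$ in $A$ by \eqref{lap}. Choose $s$ so that also $\cH^{n-1}(\partial^*Q_i\cap\partial A)=0$ for all $i$. Lemma~\ref{cut}(b) with $Z=\nabla\rho$ gives $|Q_i\cap A|=0$ for large $i$. Hence $Q\subset\{\rho\le s\}$ and $\pinf Q\subset\pinf C$.
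\end{proof}

The second lemma needs no barriers. Under \eqref{kappa} the boundary of $Q$ quasiminimizes area outside a ball. Trapping theorems for quasiminimizers in pinched negative curvature are due to Bangert and Lang \cite{BL}.

\begin{lemma}\label{trap2}
Suppose that $K_N\le-a(r)^2$ and that \eqref{onelog} and \eqref{kappa} hold. Then \eqref{away} implies $\xi\notin\pinf Q$.
\end{lemma}

\begin{proof}
Let $\theta(x)$ be the angle at $o$ between $x$ and $\xi$, and put $\eta=f'(r)/f(r)$. By comparison, $|\nabla\theta|\le1/f(r)$ and $\Delta r\ge\eta$. Hence $\int_E\eta\le P(E)$ for bounded $E$. Note that $f'$ is nondecreasing, and that $f'\to\infty$ by \eqref{onelog}.

Put $\Lambda=2/(1-\kappa)$, and choose $0<\theta_0<1$ with $\{\theta\le3\theta_0\}\subset\cone W$. For $\rho_0>R_0$ define $\rho_k$ by $S(\rho_k)=2^kS(\rho_0)$, and let $\delta_k=4\Lambda/f'(\rho_k)$. If $\rho_0$ is large, then
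\[
\sum_{k\ge0}\delta_k\le4\Lambda\Bigl(\frac1{f'(\rho_0)}+\frac1{\log2}\int_{\rho_0}^\infty\frac{S'}{Sf'}\Bigr)<\theta_0 .
\]
Avoiding countably many values of $\rho_0$, we may assume that no sphere $\partial B(o,\rho_k)$ carries perimeter of any $Q_i$.

Fix a large $i$, and put
\[
A_k(t)=\{\theta<t,\ r>\rho_k\},\qquad v(t)=\int_{Q_i\cap A_0(t)}\eta,\qquad0<t\le3\theta_0 .
\]
The function $v$ is finite and nondecreasing. For almost every $t$, Lemma~\ref{cut}(a) gives
\begin{equation}\label{side}
v(t)-S(\rho_k)\le P\bigl(Q_i\cap A_k(t)\bigr)\le\Lambda S(\rho_k)+\Lambda\cH^{n-1}\bigl(Q_i^{(1)}\cap\{\theta=t,\ r>\rho_k\}\bigr).
\end{equation}
We integrate over $[t,t+\delta_k]$. Since $|\nabla\theta|\le\eta/f'(\rho_k)$ for $r>\rho_k$, the co-area formula yields
\[
v(t)-(1+\Lambda)S(\rho_k)\le\frac{\Lambda\,v(t+\delta_k)}{\delta_kf'(\rho_k)}=\frac14v(t+\delta_k).
\]
Thus $v(t)\ge2(1+\Lambda)S(\rho_k)$ implies $v(t+\delta_k)\ge2v(t)\ge2(1+\Lambda)S(\rho_{k+1})$. If we could start this iteration at $t=2\theta_0$ and $k=0$, we would get $v(3\theta_0)=\infty$. Therefore $v(2\theta_0)<2(1+\Lambda)S(\rho_0)$.

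By the co-area formula and \eqref{side}, there is $t\in(\theta_0,2\theta_0)$ for which $P(Q_i\cap A_0(t))$ is bounded independently of $i$. By \eqref{iso}, so is $|Q_i\cap A_0(\theta_0)|$. Hence
\begin{equation}\label{finite}
|Q\cap A_0(\theta_0)|<\infty .
\end{equation}

Now let $x\in Q$ with $r(x)>R_0+1$, and put $\omega(s)=|Q\cap B(x,s)|>0$. Lemma~\ref{cut}(a) and \eqref{iso} give $\omega^{(n-1)/n}\le c_n\Lambda\omega'$ almost everywhere on $(0,1)$. Hence $\omega(1)\ge(nc_n\Lambda)^{-n}$. If $\xi\in\pinf Q$, then $A_0(\theta_0)$ contains infinitely many disjoint unit balls centered in $Q$, contrary to \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main3}]
In Theorem~\ref{main1} we may take $\alpha=1$ and, by Theorem~\ref{hull}, assume the SC condition. Every $\xi\in U'$ satisfies \eqref{away}, so the trapping lemmas give a neighborhood of $\xi$ that misses $Q$.

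The complements $N\setminus Q_i$ solve the corresponding minimization problems for $-H$ and the cones $N\setminus T_i$. For these cones every $\xi\in U$ satisfies \eqref{away}. Hence every $\xi\in U$ has a neighborhood whose intersection with $N$ lies in $Q$.

It follows that $\pinf Q=U\cup L$ and that $M=\partial Q$ satisfies $\pinf M\subset L$. A truncated cone about a point of $L$ is connected and meets both $Q$ and $N\setminus Q$, so it meets $M$. Thus $\pinf M=L$, and both existence statements are proved.

Next let $H>H'>h_\infty(N)$ be constants, and let $\theta$ be the angle at $o$ from a fixed direction. For every $R$ there is a bounded $E\subset N\setminus B(o,R)$ with $P(E)<H'|E|$. Since $|\nabla\theta|\le1/R$ on $E$, we can cut $E$ along some $\{\theta=t\}$, $1<t<2$, into two pieces of total perimeter at most $(H'+2/R)|E|$. For large $R$, one piece $E'$ satisfies $P(E')<H|E'|$.

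The cone over one of the caps $\{\theta\le2\}$ and $\{\theta\ge1\}$ therefore contains such sets $E'$ arbitrarily far from $o$. Let $U$ be a slightly larger open cap. Any solution $Q$ for these data contains one of the sets $E'$, and removing it decreases $\cF$. So $Q$ is not minimizing. For $H<-h_\infty(N)$, exchange $U$ and $U'$ and take complements.
\end{proof}

For the multiplicity result we use Simon's strict maximum principle \cite{Simon}: if two nested sets both minimize perimeter in an open subset of a Riemannian manifold, then their boundaries coincide near each common point in that subset. We use it in a way similar to the separation of level sets in \cite{SWZ}.

\begin{proof}[Proof of Theorem~\ref{main4}]
All perimeters below are taken in a sufficiently large ball. Carry out the above construction for $U$ and for $U'$, with the same $H$. We obtain approximating sets $Q_{1,i},Q_{2,i}$ and minimizing solutions $Q_1,Q_2$. Recall that
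\begin{equation}\label{sub}
P(E\setminus E')+P(E'\setminus E)\le P(E)+P(E').
\end{equation}
The sets $Q_{1,i}\setminus Q_{2,i}$ and $Q_{2,i}\setminus Q_{1,i}$ are competitors, so \eqref{sub} gives $2H|Q_{1,i}\cap Q_{2,i}|\le0$. Hence $Q_1\cap Q_2=\emptyset$.

At a common regular point, $M_1$ and $M_2$ would be tangent graphs $w_1\le w_2$ in normal coordinates, with $\Delta w_1=H$ and $\Delta w_2=-H$ at the point of contact. This is impossible, as observed in \cite{CHR}. Thus $\Gamma=M_1\cap M_2$ lies in the union of the singular sets, and $\cH^{n-2}(\Gamma)=0$.

Suppose that $p\in\Gamma$, and let $B=B(p,1)$. Let $E_j$ minimize perimeter among the sets that agree with $Q_j$ outside $B$. By \eqref{sub} we may take $E_1$ and $E_2$ disjoint. Since $P(Q_j\cup E_j)\ge P(E_j)$, submodularity of the perimeter gives $P(Q_j\cap E_j)\le P(Q_j)$. As $Q_j$ is $H$-minimizing and $H>0$, it follows that $|Q_j\setminus E_j|=0$. Therefore $p$ belongs to both sets $\Sigma_j=\overline{\partial^*E_j}$. By Simon's theorem, $\Sigma=\Sigma_1\cap\Sigma_2\cap B$ is open and closed in $\Sigma_1\cap B$. In particular, $\Sigma$ is stationary in $B$ and has positive area.

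If $q\in\partial B\setminus M_j$, then near $q$ either $E_j$ or its complement lies in $\overline B$, and deformations that push this set into $B$ are admissible. Lemma~\ref{max}, with $u=d(p,\cdot)$ and $H_0=0$, shows that $q\notin\Sigma_j$. Hence $\overline\Sigma\cap\partial B\subset\Gamma$.

Cover $\Gamma\cap\partial B$ by finitely many balls $B(q_k,s_k)$ with $q_k\in\partial B$, $s_k<\eps$ and $\sum s_k^{n-2}<\eps$. Comparing $E_1$ with $E_1\setminus(B\cap B(q_k,2s_k))$ gives $\cH^{n-1}(\Sigma\cap B(q_k,2s_k))\le Cs_k^{n-1}$. Let $\varphi$ be the product of cutoff functions that vanish on $B(q_k,s_k)$, equal $1$ outside $B(q_k,2s_k)$, and have gradient at most $2/s_k$. The first variation of $\Sigma$ along $\frac12\varphi\nabla d(p,\cdot)^2$ vanishes, so
\[
(n-1)\int_\Sigma\varphi\le\int_\Sigma|\nabla\varphi|\le2C\eps .
\]
Letting $\eps\to0$ shows that $\Sigma$ has zero area, a contradiction.
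\end{proof}

\section{Nonsolvability}\label{non}
Like the examples in \cite{Bor2,HR}, our manifolds are warped products over the hyperbolic plane. Let $n\ge3$. For a smooth function $w(x,y)>0$, let $N_w$ be $\R\times(0,\infty)\times\R^{n-2}$ with the metric
\[
y^{-2}\bigl(dx^2+dy^2+w(x,y)^2|dz|^2\bigr).
\]
Put $o=(0,1,0)$, and let $\xi_0$ be the endpoint of the ray $\gamma(t)=(0,e^t,0)$. With $D$ denoting Euclidean derivatives in $(x,y)$, define the symmetric matrix
\[
\cL w=y^2D^2w-yw_yI .
\]
We have $\cL(\phi\circ v)=\phi'\cL v+\phi''y^2Dv\otimes Dv$. Hence the condition $\cL\ge0$ is preserved by sums and by composition with nondecreasing convex functions.

\begin{lemma}\label{warp}
If $w_y\le0$ and $\cL w\ge0$, then $N_w$ is a Cartan-Hadamard manifold, $r\ge|\log y|$, and
\[
-\max\bigl\{1+|\cL w|/w,\ (1+y|Dw|/w)^2\bigr\}\le K_{N_w}\le-1 .
\]
If $X\subset N_w$ is closed and $\xi_0\notin\pinf X$, then $x$ and $y$ are bounded on $X$, and $X\cap\{y\ge\delta\}$ is compact for every $\delta>0$.
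\end{lemma}

\begin{proof}
The manifold is the complete warped product $\Hy^2\times_G\R^{n-2}$ with $G=w/y$. By \cite{BO}, each sectional curvature is a convex combination of $-1$, $-|\nabla G|^2/G^2$, and numbers $-\Hess G(v,v)/G$ with $v\in T\Hy^2$, $|v|=1$. In the orthonormal frame $y\partial_x,y\partial_y$ one computes
\[
\frac{\Hess G}G=I+\frac{\cL w}w,\qquad\frac{\nabla G}G=\Bigl(\frac{yw_x}w,\ \frac{yw_y}w-1\Bigr).
\]
This gives the curvature bounds. Projection onto $\Hy^2$ does not increase distances, so
\begin{equation}\label{dist}
\cosh r\ge(1+x^2+y^2)/(2y),
\end{equation}
and in particular $r\ge|\log y|$.

Moving first vertically and then horizontally, we see that the distance from $(x,y,z)$ to $\gamma(t)$ is at most $t-\log y+o(1)$ as $t\to\infty$. By \eqref{hinge}, the angle $\theta$ between this point and $\xi_0$ satisfies $(1-\cos\theta)\sinh r\le1/y$. Thus $ye^r$ is bounded on $X$. Together with \eqref{dist}, this proves the last assertion.
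\end{proof}

For $q=q(y)$, consider the unit field $Z=y(\partial_x-q\partial_y)/\sqrt{1+q^2}$. The volume density is $y^{-n}w^{n-2}$, and hence
\begin{equation}\label{divZ}
\sqrt{1+q^2}\,\diver Z=(n-1)q-\frac{yq'}{1+q^2}+(n-2)\frac{y(w_x-qw_y)}w .
\end{equation}
We fix a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,0]$ and $\Phi(t)=e^t$ for $t\ge2$. Then $\Phi'\ge\Phi/2$ and $\Phi',\Phi''\le C(1+\Phi)$.

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $\alpha=1$. The function $w$ will be a sum of steep steps. The $i$th step lets a mean convex barrier advance by $\eps_i$ in the $x$-direction, and the divergence of the integral allows $\sum\eps_i=\infty$.

\emph{Step 1: the metric.}
Fix a smooth nondecreasing $\Psi\le3$ with $\Psi(t)=t$ for $t\le2$ and $-2\le\Psi''\le0$. We take
\[
w=1+\sum_iw_i,\qquad w_i=\Phi(\lambda_iv_i),\qquad v_i=\Psi\Bigl(\frac{x-x_i}{\eps_i}\Bigr)-\frac{y^2}{\eps_i^2},
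\]
where the $\lambda_i$ are distinct positive integer powers of $e$ and $\eps_i\to0$. Observe that
\begin{equation}\label{supp}
w_i\text{ and all its derivatives vanish unless }x>x_i\text{ and }y<2\eps_i .
\end{equation}
So the sum is locally finite. Moreover $w_x\ge0\ge w_y$, and $\cL w\ge0$ because $\cL v_i=y^2\eps_i^{-2}\operatorname{diag}(\Psi''+2,0)\ge0$.

By \eqref{supp}, $y|Dw_i|\le C\lambda_iw$ and $|\cL w_i|\le C\lambda_i^2w$. Summing geometric series and using Lemma~\ref{warp}, we get
\[
-(C_0\lambda)^2\le K_{N_w}\le-1 .
\]
Here $C_0$ depends only on $\Phi$ and $\Psi$, and $\lambda$ is the largest $\lambda_i$ with $y<2\eps_i$. If there is no such $i$, the curvature at the point is $-1$.

The function $b$ is unbounded. For $k\ge1$ put $t_k=\min\{t\ge0\colon b(t)\ge C_0e^k\}$ and $\eta_k=\frac12e^{-t_k}$. The sequence $\eta_k$ is nonincreasing and tends to zero, while
\[
2\sum_k\eta_k=\int_0^\infty e^{-t}\,\#\{k\ge1\colon C_0e^k\le b(t)\}\,dt=\infty .
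\]
By monotonicity, $\sum_i\eta_{pi}=\infty$ for each positive integer $p$.

The index $i$ in the definition of $w$ runs over blocks $I_p=\{i_p,\dots,i_p'\}$, $p\ge1$, defined inductively with $i_1=1$. Within $I_p$ we set
\[
\lambda_i=e^{pi},\qquad\eps_i=\eta_{pi},\qquad x_{i_p}=-p,\qquad x_{i+1}=x_i+\eps_i ,
\]
and we stop at the first index $i_p'$ with $x_{i_p'}\ge p$. We then choose $i_{p+1}>i_p'$ so large that
\begin{equation}\label{gap}
2\eps_{i_{p+1}}\le e^{-pi_p'} .
\end{equation}
Along the union of the blocks, $\lambda_i$ increases and $\eps_i\le\frac12$ does not increase. If $i\in I_p$ and $y<2\eps_i$, then $r>t_{pi}$, so $b(r)\ge C_0\lambda_i$. Therefore $-b(r)^2\le K_{N_w}\le-1$.

\emph{Step 2: the barrier.}
Suppose that $M\ne\emptyset$ has generalized mean curvature $H$, with $|H|\le H_0<n-1$, and that $\xi_0\notin\pinf M$. Choose a positive integer $A$ such that
\begin{equation}\label{A}
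\frac{(n-1)A-1}{\sqrt{1+A^2}}>H_0 ,
\end{equation}
and put $B=4A+1$. From now on $p$ is large.

For $j\in I_p$ let $x_j'=x_j-4A\eps_j$. Then $0<x'_{j+1}-x_j'\le B\eps_j$ for $j<i_p'$. Define a continuous function $\Theta$ on $(-\infty,x'_{i_p'}]$ as follows. It vanishes up to $x'_{i_p+B}$, and it has slope $1/\eps_j$ on $[x_j',x'_{j+1}]$ for $i_p+B\le j<i_p'$. This function is convex. Put
\[
u=\Theta(x-2Ay)+\tfrac14\log y .
\]
By Lemma~\ref{warp}, $u$ is defined on all of $M$ for large $p$, and it attains its maximum over $M$ at some point $(x,y,z)$. All computations below take place at this point.

The value of $u$ at any fixed point of $M$ tends to infinity with $p$, whereas $y$ is bounded on $M$. Hence $u>0$ and $\Theta(x-2Ay)>0$ at the maximum. It follows that $x-2Ay\in[x_j',x_{j+1}']$ for some $j$ with $i_p+B\le j<i_p'$. Since $\Theta(x'_{j+1})\le Bj$, we also have
\begin{equation}\label{ylow}
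y\ge e^{-4Bj}.
\end{equation}

All $w_i$ with $i>j$ vanish at our point, together with their derivatives. For later blocks this follows from \eqref{supp}, \eqref{gap} and \eqref{ylow}. For $i\in I_p$, the inequalities in \eqref{supp} would give $x-2Ay>x_i'\ge x_{j+1}'$.

By convexity of $\Theta$, the smooth function $(x-2Ay)/\eps_j+\frac14\log y$ also attains its maximum over $M$ at our point. Its normalized gradient is the field $Z$ of \eqref{divZ} with
\[
q=2A-\frac{\eps_j}{4y},\qquad yq'=2A-q .
\]
Lemma~\ref{max} gives $\diver Z\le H_0$.

\emph{Step 3: the contradiction.}
If $q\ge A$, the last term of \eqref{divZ} is nonnegative and $yq'/(1+q^2)\le1$. Then $\diver Z>H_0$ by \eqref{A}. So we must have $q<A$, that is, $y<\eps_j/(4A)$.

We have $x\ge x_j'\ge x_{j-4A}$. Hence the largest $l\le j$ in $I_p$ with $x_{l+1}\le x$ exists and satisfies $l\ge j-B$. If $l=j$, then $x\le x_{j+1}+2Ay\le x_l+2\eps_l$. If $l<j$, then $x<x_{l+2}\le x_l+2\eps_l$. In both cases the terms with $i>l+1$ vanish, and $\Psi'=1$ in the term $w_l$ and, if $l<j$, in the term $w_{l+1}$.

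Furthermore $v_l\ge1-y^2/\eps_l^2\ge\frac12$, while $\lambda_i\le e^{-p}\lambda_l$ for $i<l$. For large $p$ we therefore have
\begin{equation}\label{dom}
\sigma:=1+\sum_{i<l}e^{3\lambda_i}\le l\exp(3e^{-p}\lambda_l)\le\tfrac15e^{\lambda_l/2}\le\tfrac15w_l .
\end{equation}
Since $q\ge-\eps_j/(4y)$, we have for $i\le j$
\[
(\partial_x-q\partial_y)w_i=\frac{\lambda_i}{\eps_i}\Phi'(\lambda_iv_i)\Bigl(\Psi'+\frac{2qy}{\eps_i}\Bigr)\ge\frac{\lambda_i}{\eps_i}\Phi'(\lambda_iv_i)\Bigl(\Psi'-\frac12\Bigr).
\]
We sum these inequalities. For $i=l,l+1$ we use $\Phi'\ge\Phi/2$, and for $i<l$ we use that $\Phi(\lambda_iv_i)$ and $\Phi'(\lambda_iv_i)$ are at most $e^{3\lambda_i}$. As $\lambda_i/\eps_i$ increases and $w\le w_l+w_{l+1}+\sigma$, inequality \eqref{dom} gives
\[
w_x-qw_y\ge\frac{\lambda_l}{4\eps_l}(w_l+w_{l+1}-2\sigma)\ge\frac{\lambda_l}{8\eps_l}w\ge\frac{\lambda_l}4w .
\]
Now $1+|q|\le C/y$, with constants depending only on $n$ and $A$. Thus \eqref{divZ} and $\diver Z\le H_0$ imply $y^2\lambda_l\le C$. On the other hand, \eqref{ylow} gives
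\[
y^2\lambda_l\ge\exp\bigl(p(j-B)-8Bj\bigr).
\]
Since $j\ge i_p\ge p$, the right-hand side tends to infinity with $p$. This contradiction proves the theorem.
\end{proof}

We finish by showing that the range of Theorem~\ref{main3} is not available under the hypotheses of Theorem~\ref{main1}.

\begin{example}\label{ex}
Let $\zeta$ be smooth and convex, with $\zeta=0$ on $(-\infty,0]$ and $\zeta'=1$ on $[1,\infty)$. Put $k=63n$, $y_p=\exp(-3^p)$, and
\[
w=y^{-k}+\sum_{p\ge1}\Phi(v_p),\qquad v_p=\frac{3k(x+2p)}{y_p}-\frac{y^2}{y_p^2}+k\zeta\Bigl(\log\frac{y_p}y\Bigr).
\]
On $B(o,t)$ we have $|x|\le e^t$, $|\log y|\le t$ and $|z|\le te^{(k+1)t}$. There $v_p>0$ forces $y<y_p$ or $y^2<3k(x+2p)y_p$, and hence $1/y_p\le Ce^{6t}$. So the sum is locally finite and $\log\log V(t)=O(t)$. The functions $x$, $-y^2$ and $-\log y$ satisfy $\cL\ge0$, so Lemma~\ref{warp} applies. Thus $N_w$ satisfies $K_{N_w}\le-1$, \eqref{loglog}, and the SC condition.

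We have $y(\partial_x-\partial_y)v_p\ge3ky/y_p+k\zeta'\ge k$, and so $y(w_x-w_y)\ge kw/2$. Formula \eqref{divZ} with $q=1$ gives a unit field with divergence at least $k/3$. Hence $h_\infty(N_w)\ge21n$.

Suppose that $Q$ is $H$-minimizing for $H=20n$ and that $\xi_0\notin\pinf Q$. For large $p$, Lemma~\ref{warp} gives $|x|\le p$ on $Q$. Consider the region $|x|\le p$, $y_p\le y\le3y_p$. There $v_p\ge1/y_p$, while $v_l<0$ for $l>p$. For $l<p$ we have
\[
v_l\le9kp/y_{p-1}+k3^p=o(1/y_p),\qquad|y\partial_yv_l|\le k+2 .
\]
Thus $\Phi(v_p)$ dominates the other terms of $w$ and their derivatives $y\partial_y$, and $-yw_y/w\le18+o(1)\le19$ in this region.

Choose $s\in(y_p,3y_p/e)$ such that $\{y=s\}$ carries no perimeter of $Q$. On $A=\{y>s\}$ put $Z=(1-\log(y/s))^+\,y\partial_y$. On the bounded set $Q\cap A$ we have
\[
\diver Z\ge-n-19(n-2)>-H .
\]
Lemma~\ref{cut}(b) gives $|Q\cap A|=0$, and letting $p\to\infty$ we get $Q=\emptyset$. So there is no minimizing solution with $U\ne\emptyset$ and $\xi_0\in U'$, although $0<H<h_\infty(N_w)$.
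\end{example}

\end{document}
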